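\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\ev}{\mathbf e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp avalanche asymptotics for the abelian sandpile model on a random binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the decay of avalanche sizes for the abelian sandpile model on a random binary tree. For every branching probability $p\in(0,1)$, the annealed probability of an avalanche of size $n$ is asymptotic to $c\,n^{-3/2}e^{-m(p)n}$, where $m(p)>0$ and $m(p)\sim\frac{36}{25}(1-p)^2$ as $p\to1$. On survival, the quenched decay rate exists and is deterministic, and we give a necessary and sufficient condition for it to equal $m(p)$. Equality fails for $p$ close to $1/2$. It holds for $p\ge3/4$, where we also obtain the quenched prefactor. The proofs rest on an exact description of the avalanche as a percolation cluster, a quadratic equation for a measure-valued generating function, and moment estimates for its linearization.
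\end{abstract}

\section{Introduction}

The abelian sandpile model is the standard example of self-organized criticality: its avalanche sizes can have a power law although no parameter has been tuned. On the Bethe lattice it was solved by Dhar and Majumdar \cite{DM}. There, an avalanche has size $n$ with probability of order $n^{-3/2}$, and heights at distance $n$ have correlations of order $4^{-n}$.

Redig, Ruszel and Saada \cite{RRS} studied the model on a random subtree of the Bethe lattice with branching probability $p$. A toppling still removes three grains, so grains are lost at vertices with missing neighbors. They obtained exponential decay of the annealed avalanche size distribution for $p<0.54511\ldots$ on the random binary tree and for $p<0.6417\ldots$ on the binomial tree. For a fixed tree they obtained exponential decay when the growth rate $\kappa$ of the number of connected sets is below $\frac{34}{25}\log2$. They asked where exponential decay gives way to a power law.

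In \cite{RRS2} the same authors proved that the model is non-critical for all $p<1$, in the sense that the avalanche has finite annealed mean size and that its \emph{diameter} has an exponential tail. On a tree of exponential growth, these estimates give only a polynomial bound on the tail of the \emph{size}. J\'arai, Ruszel and Saada \cite{JRS} treated a different, conservative, toppling rule on Galton--Watson trees, for which the power law persists.

In this paper we show that on a fixed tree, avalanche sizes decay exponentially if and only if $\kappa<\log4$. On the random trees we find the annealed asymptotics in the whole range $0<p<1$:
\[
\E\,\mu_T(|\Av|=n)\sim c_*\,n^{-3/2}R^{-n},\qquad R>1 .
\]
As $p\to1$ we have $\log R\sim\frac{36}{25}(1-p)^2$ for the binary tree and $\log R\sim\frac94(1-p)^2$ for the binomial tree. We then prove that $\mu_T(|\Av|=n)^{-1/n}$ converges to a constant $R_q\ge R$, almost surely on survival, and we characterize $R_q$ by a transfer operator. For $p$ close to $1/2$ we have $R_q>R$. For $p$ close to $1$, and for all $p\ge3/4$ on the binary tree, the ratio of the quenched and annealed probabilities converges in $L^2$ to a limit which is positive on survival. So there is a transition inside $(1/2,1)$, but it is of the kind that separates strong from weak disorder for polymers on trees \cite{DS}. These results are Theorems \ref{thm:fixed}, \ref{thm:ann} and \ref{thm:que}. We also replace the uniform covariance bound $C(0.388\ldots)^n$ of \cite{RRS} by the optimal order $4^{-n}$.

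Our starting point is that the avalanche is an independent percolation cluster, with probabilities that depend on the whole tree. We derive this from the counting method of \cite{DM}. The corresponding fact for the spanning forest component that describes waves is \cite[Lemma 4]{JRS}. The annealed analysis follows the scheme of the Drmota--Lalley--Woods theorem \cite[Section VII.6]{FS} and of its extension to infinite systems \cite{DGM}. The quenched criterion adapts arguments of Lyons and Pemantle \cite{LPe}. For quenched asymptotics of critical Bernoulli percolation on Galton--Watson trees, see \cite{Mi,AL}.

Section \ref{sec:model} recalls the model, and Section \ref{sec:perc} computes the law of the avalanche. Sections \ref{sec:ann} and \ref{sec:que} contain the annealed and the quenched analysis of its generating function. The theorems are stated and deduced in Section \ref{sec:main}. A second moment condition is verified in the Appendix.

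\section{The sandpile model on subtrees of the Bethe lattice}\label{sec:model}

\subsection{Deterministic and random trees}

Let $T$ be a finite or infinite subtree of the $3$-regular tree, with an origin $o$. We write $|v|$ for the distance from $o$ to $v$, and $T_v$ for the tree formed by $v$ and its descendants. A \emph{cluster} is a finite connected set $C\ni o$, and $\partial C$ is the set of vertices of $T\setminus C$ adjacent to $C$. We call $T$ \emph{rooted} if $o$ has at most two children. In that case $T_1,T_2$ denote the subtrees of the children, possibly empty. Rooted trees form a compact space, two trees being close when they agree in many generations.

The \emph{random tree} is the Galton--Watson tree with offspring law $(p_0,p_1,p_2)$, where $0<p_2<1$ throughout. Its law and expectation are $\pee$ and $\E$, and
\[
G(x)=p_0+p_1x+p_2x^2,\qquad d=G'(1)<2 .
\]
The \emph{binary} tree has offspring law $(1-p,0,p)$ and the \emph{binomial} tree has offspring law $((1-p)^2,2p(1-p),p^2)$. In both cases $d=2p$.

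\subsection{Allowed configurations and the characteristic ratio}

Let $T$ be finite. Stable configurations are the elements $\eta\in\{1,2,3\}^T$. A vertex of height larger than $3$ topples: it loses three grains and each neighbor gains one. A stable configuration is \emph{allowed} if there is no nonempty $S\subset T$ such that each $v\in S$ has at least $\eta_v$ neighbors in $S$. The stationary measure $\mu_T$ is uniform on allowed configurations.

Given an allowed configuration on $T_v$, call $v$ \emph{weak} if the configuration ceases to be allowed when a new neighbor of height $1$ is attached to $v$, and \emph{strong} otherwise. It suffices to test connected sets $S$, which gives the following rule \cite{DM}.

\begin{quote}
A configuration on $T_v$ is allowed if and only if it is allowed on $T_w$ for each child $w$ of $v$ and $\eta_v>k$, where $k$ is the number of weak children. In that case $v$ is weak if and only if $\eta_v=k+1$.
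\end{quote}

Let $N_v$ be the number of allowed configurations on $T_v$, and put $g_v=N_v^{-1}\prod_wN_w$, where $w$ runs over the children of $v$. If $v$ has at most two children, the rule shows that $g_v$ is the proportion of allowed configurations in which $v$ is weak, and also the proportion in which $\eta_v=3$. (So $g_v/(1-g_v)$ is the characteristic ratio of \cite{DM,RRS}.) Averaging the number $3-k$ of possible heights gives, for every $v$,
\begin{equation}\label{eq:g}
g_v=\Big(3-\sum_{w\text{ child of }v}g_w\Big)^{-1}.
\end{equation}
Hence $g_v\in I:=[1/3,1/2]$ if $v$ has at most two children, and $g_o\in[1/3,2/3]$ in any case.

When finite subtrees increase to an infinite tree $T$, each $g_v$ increases to a limit, and the limits satisfy \eqref{eq:g}. By the rule, the probability of a height pattern on a cluster $C$ is a polynomial in the $g_v$, $v\in C\cup\partial C$. So the stationary measures converge weakly to a measure $\mu_T$, and the local identities and inequalities below need only be proved for finite trees.

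For rooted $T$ we write $g=g(T)=g_o$, and we put $g(\varnothing)=0$. Then
\[
g=f(g(T_1),g(T_2)),\qquad f(a,b)=\frac1{3-a-b}.
\]
Both partial derivatives of $f$ lie in $(0,1/4]$ on $[0,1/2]^2$. Therefore, if two rooted trees agree up to generation $\ell$, their values $g_v,g'_v$ satisfy
\begin{equation}\label{eq:lip}
|g_v-g'_v|\le 2^{|v|-\ell}/6,\qquad |v|\le \ell .
\end{equation}

\subsection{Avalanches}

The avalanche $\Av$ is the set of vertices that topple after a grain is added at $o$. On a tree it is the connected component of $o$ in $\{v:\eta_v=3\}$, and it is empty if $\eta_o<3$; see \cite{DM} or \cite[Lemma 1]{JRS}. We study
\[
u_n=u_n(T)=\mu_T(|\Av|=n).
\]

\section{The avalanche as a percolation cluster: uniform estimates}\label{sec:perc}

Open each vertex $v$ independently with probability $g_v$. The open component of $o$ equals a given cluster $C$ with probability
\[
P(C)=\prod_{v\in C}g_v\prod_{w\in\partial C}(1-g_w).
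\]
This component is almost surely finite, because $g_v\le1/2$ for $v\ne o$.

\begin{proposition}\label{prop:perc}
For every cluster $C$,
\[
\mu_T(\Av=C)=(1-r_C)P(C),\qquad 0\le r_C\le(3/4)^{|C|+2}.
\]
If $T$ is rooted then $r_C=0$, and $\Av$ has the law of the open component of $o$.
\end{proposition}

\begin{proof}
Consider the configurations which equal $3$ on $C$ and which, for each $w\in\partial C$, are allowed on $T_w$ with $\eta_w<3$. Their number is $\prod_{w\in\partial C}N_w(1-g_w)=N_oP(C)$.

A vertex $v\ne o$ of height $3$ is weak exactly when it has two weak children. So such a configuration fails to be allowed exactly when all vertices of $C$ have three neighbors and all $|C|+2$ vertices of $\partial C$ are weak. This is impossible if $T$ is rooted. In general, write $g_w=f(a,b)$, with $a,b$ the values at the children of $w$. Among the allowed configurations on $T_w$ with $\eta_w<3$, the proportion in which $w$ is weak is
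\[
\frac{g_w(1-ab)}{1-g_w}=\frac{1-ab}{2-a-b}\le\frac34 .
\]
This bounds $r_C$. Finally, $\mu_T(\Av=\varnothing)=1-g$ for rooted $T$.
\end{proof}

\begin{lemma}\label{lem:add}
Every cluster satisfies $P(C)\ge4^{-|C|}/6$. If $T$ is rooted and infinite, then $u_{n+1}\ge u_n/(4n+4)$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $w\in\partial C$ and $g_w=f(a,b)$ as above. Then
\[
\frac{P(C\cup\{w\})}{P(C)}=\frac{(1-a)(1-b)}{(1-a)+(1-b)}\ge\frac14 .
\]
The first claim follows since $P(\{o\})\ge1/24$. For the second, every cluster of size $n$ can be extended, and a cluster of size $n+1$ extends at most $n+1$ clusters.
\end{proof}

For rooted $T$ define $F(z)=F(T,z)=\sum_{n\ge0}u_nz^n$, and put $F(\varnothing,z)=1$. Proposition \ref{prop:perc} gives
\begin{equation}\label{eq:F}
F(T,z)=1-g+z\,g\,F(T_1,z)F(T_2,z).
\end{equation}
It also shows that $F(1)=1$, and that $|\Av|$ is stochastically increasing in $T$, since each $g_v$ is increasing in $T$. By \eqref{eq:lip}, each $u_n$ is a continuous function of the rooted tree.

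\section{Generating function: annealed estimates}\label{sec:ann}

In this section and the next, $T$ is the random tree and $R$ is the radius of convergence of $\E F(z)$.

\begin{lemma}\label{lem:R}
We have $1<R<\infty$ and $s:=\E F(R)<\infty$.
\end{lemma}

\begin{proof}
The avalanche is dominated by the component of $o$ when $o$ is open and the other vertices are open with probability $1/2$. Averaged over $T$, this component is a Galton--Watson tree with bounded offspring of mean $d/2<1$. Its size has an exponential moment, so $R>1$. For $1\le z<R$, \eqref{eq:F} gives $\E F(z)\ge zp_2(\E F(z))^2/3$. Thus $1\le\E F(z)\le3/(zp_2)$, which proves the other two claims.
\end{proof}

\subsection{A quadratic equation for measures}

The factors in \eqref{eq:F} are dependent, so we keep track of $g$. Define measures $\nu_n$ on $I$, and a bilinear map $B$ on measures on $[0,1/2]$, by
\[
\int\phi\,d\nu_n=\E[u_n\phi(g)],\qquad
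\int\phi\,dB(\alpha,\beta)=\iint f(a,b)\,\phi(f(a,b))\,\alpha(da)\beta(db).
\]
Put $\nu(z)=\sum_n\nu_nz^n$. For $|z|\le R$, \eqref{eq:F} becomes
\begin{equation}\label{eq:nu}
\nu(z)=\nu_0+zQ(\nu(z)),\qquad Q(\alpha)=p_0B(\delta_0,\delta_0)+p_1B(\delta_0,\alpha)+p_2B(\alpha,\alpha).
\end{equation}

We identify a measure $\alpha$ on $[0,1/2]$ with its sequence of moments $\alpha[k]=\int a^k\alpha(da)$, $k\ge0$, in the complex space $\ell^1$. For positive measures, weak convergence is then the same as convergence in $\ell^1$. Write $\la\alpha,\beta\ra=\sum_k\alpha[k]\beta[k]$. For positive measures,
\[
\alpha[0]\beta[0]\le\la\alpha,\beta\ra\le\tfrac43\alpha[0]\beta[0],\qquad B(\alpha,\beta)[0]\ge\tfrac13\alpha[0]\beta[0].
\]
Expanding $f(a,b)^{k+1}$ in powers of $a$ and $b$, we get
\[
B(\alpha,\beta)[k]=\sum_{i,j}b_{ijk}\,\alpha[i]\beta[j],\qquad b_{ijk}=\frac{(i+j+k)!}{i!\,j!\,k!}\,3^{-(i+j+k+1)} .
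\]
Moreover
\begin{equation}\label{eq:col}
\sum_kb_{ijk}=\binom{i+j}{i}2^{-(i+j+1)}\le\frac12 .
\end{equation}
So $B$ extends to a bounded bilinear map on $\ell^1$, and $\la\gamma,B(\alpha,\beta)\ra$ is \emph{symmetric in its three arguments}.

\begin{lemma}\label{lem:PF}
For $\beta\in\ell^1$, the matrix $M=B(\beta,\cdot)$ is symmetric and defines a compact operator on $\ell^1$. If $\beta$ is a nonzero positive measure, then:
\begin{enumerate}
\item Exactly one probability measure $\ev$ is an eigenvector of $M$. Its eigenvalue $\lambda$ is positive, and the eigenspace is $\mathbb C\ev$.
\item All eigenvalues of $M$ have modulus at most $\lambda$. If $|M'_{ki}|<M_{ki}$ for all $k,i$, then all eigenvalues of $M'$ have modulus less than $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:col} and dominated convergence, the norm of the $i$-th column of $M$ tends to $0$. So $M$ is a norm limit of operators of finite rank.

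If $\beta$ is positive, all entries of $M$ are positive. Schauder's theorem, applied to $\alpha\mapsto M\alpha/(M\alpha)[0]$ on the probability measures on $I$, gives $\ev$ and $\lambda$. All coordinates of $\ev$ are positive. If $Mx=\zeta x$, then $|\zeta||x|\le M|x|$ coordinatewise, and pairing with $\ev$ gives $|\zeta|\le\lambda$. For $M'$ the inequalities are strict. If $\zeta=\lambda$, the pairing forces $M|x|=\lambda|x|$, so $x[0]\ne0$ unless $x=0$. Hence the eigenspace is one-dimensional. Any probability eigenvector has a positive pairing with $\ev$, so its eigenvalue is $\lambda$ and it equals $\ev$.
\end{proof}

\subsection{The square-root singularity}

Put $M(z)=zQ'(\nu(z))=zB(p_1\delta_0+2p_2\nu(z),\cdot)$. From now on $M=M(R)$, and $\ev,\lambda$ are given by Lemma \ref{lem:PF}.

\begin{proposition}\label{prop:sing}
We have $M\ev=\ev$, and $n^{3/2}R^n\nu_n\to c_*\ev$ weakly, where
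\[
c_*=\frac1{2\sqrt{\pi\beta_*}},\qquad \beta_*=\frac{p_2\la\ev,B(\ev,\ev)\ra}{\la\ev,Q(\nu(R))\ra}\in(0,\infty).
\]
\end{proposition}

\begin{proof}
The function $\nu$ is continuous on $|z|\le R$. Suppose that $|z_0|=R$ and that $1$ is not an eigenvalue of $M(z_0)$. By compactness $\Id-M(z_0)$ is invertible, and the analytic implicit function theorem applied to \eqref{eq:nu} continues $\nu$ through $z_0$. By Pringsheim's theorem this is impossible for $z_0=R$, so $\lambda\ge1$.

For $0<z<R$, differentiating \eqref{eq:nu} gives $\nu'(z)\ge M(z)\nu'(z)$ coordinatewise. A limit point $\alpha$ of $\nu'(z)/\nu'(z)[0]$ as $z\uparrow R$ is a probability measure with $\alpha\ge M\alpha$. Pairing with $\ev$ gives $\lambda\le1$. Hence $\lambda=1$.

Each entry of $M(z)$ is a power series with positive coefficients in all degrees $n\ge1$. So $|M(z_0)_{ki}|<M_{ki}$ when $|z_0|=R$ and $z_0\ne R$. By Lemma \ref{lem:PF}, $\nu$ continues through all these points.

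Near $R$, equation \eqref{eq:nu} for the unknown $\nu(R)+y$ reads
\begin{equation}\label{eq:local}
y-(z-R)Q(\nu(R))-\frac zRMy-zp_2B(y,y)=0 .
\end{equation}
Write $y=t\ev+x$ with $\la\ev,x\ra=0$. By the Fredholm alternative, $\Id-M$ is an automorphism of $\{x:\la\ev,x\ra=0\}$. Since $\la\ev,Q(\nu(R))\ra>0$, the derivative of the left side of \eqref{eq:local} in $(z,x)$ is invertible at $z=R$, $y=0$. Its derivative in $t$ vanishes there. So the nearby solutions form an analytic curve $(z(t),x(t))$ with $z(t)-R=O(t^2)$ and $x(t)=O(t^2)$. Pairing \eqref{eq:local} with $\ev$ yields
\[
1-z(t)/R=\beta_*t^2+O(t^3).
\]
On the branch given by $\nu(z)$, we have $t<0$ for real $z<R$. Hence $\nu(z)$ is an analytic function of $\sqrt{1-z/R}$ near $R$, and
\[
\nu(z)=\nu(R)-\beta_*^{-1/2}\sqrt{1-z/R}\;\ev+O(|1-z/R|).
\]
Thus $\nu$ is analytic in a disc of radius larger than $R$ slit along $[R,\infty)$, with this expansion at $R$. The transfer theorem \cite[Theorem VI.4]{FS}, applied to each coordinate, gives $n^{3/2}R^n\nu_n[k]\to c_*\ev[k]$. On a compact interval, convergence of moments implies weak convergence.
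\end{proof}

\subsection{Close to the full binary tree}

\begin{proposition}\label{prop:near}
Let $\tau=\frac65p_0+\frac34p_1$. As $p_2\to1$, we have $s-1\sim\tau$ and $R-1\sim\tau^2$.
\end{proposition}

\begin{proof}
Put $\eps=1-p_2$, which is of the same order as $\tau$. Let $\sigma=\nu(1)$, which is the law of $g$, and let $\omega=\delta_{1/2}$ and $L=Q'(\sigma)$. Note that $B(\omega,\omega)=\omega/2$ and $\la\omega,\omega\ra=4/3$.

We first expand $\sigma$. From $\frac12-f(a,b)\le\frac14((\frac12-a)+(\frac12-b))$ we get $\E(\frac12-g)\le\frac\eps6+\frac12\E(\frac12-g)$. So $\E(\frac12-g)\le\eps/3$ and $\|\sigma-\omega\|=O(\eps)$. The function $\chi(a)=(\frac12-a)/(2-a)$ satisfies
\[
\chi(f(a,\tfrac12))=\tfrac14\chi(a),\qquad \la\delta_a-\omega,\omega\ra=-\tfrac43\chi(a).
\]
The smooth function $\chi(f(a,b))-\frac14(\chi(a)+\chi(b))$ vanishes when $a=\frac12$ or $b=\frac12$, so it is $O((\frac12-a)(\frac12-b))$. Condition on the number of children of $o$. Since $\chi(\frac13)=\frac1{10}$ and $\chi(\frac25)=\frac1{16}$, we obtain
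\[
\E\chi(g)=\frac{p_0}{10}+\frac{p_1}{16}+\frac12\E\chi(g)+O(\eps^2).
\]
Now $\omega-L\omega=\eps\omega-p_1B(\delta_0,\omega)-2p_2B(\sigma-\omega,\omega)$ has norm $O(\eps)$. By the symmetry of $B$,
\begin{equation}\label{eq:tau}
\la\omega,\omega-L\omega\ra=\frac43\eps-\frac{p_1}2+\frac43p_2\E\chi(g)=\frac43\tau+O(\eps^2).
\end{equation}

Next, $h=\nu(R)-\sigma$ is a positive measure of mass $t=s-1>0$. Subtracting \eqref{eq:nu} at $1$ from \eqref{eq:nu} at $R$ gives
\begin{equation}\label{eq:h}
h=(R-1)Q(\sigma)+Mh-Rp_2B(h,h).
\end{equation}
Pair this with $\ev$. Also insert $M=R(L+2p_2B(h,\cdot))$ in $\la\ev,M\omega\ra=\la\ev,\omega\ra$. The results are
\begin{align}
(1-R^{-1})\la\ev,Q(\sigma)\ra&=p_2\la\ev,B(h,h)\ra,\label{eq:one}\\
2p_2\la\ev,B(h,\omega)\ra&=\la\ev,\omega-L\omega\ra-(1-R^{-1})\la\ev,\omega\ra.\label{eq:two}
\end{align}
By \eqref{eq:two}, $t=O(\eps)$. Then \eqref{eq:one} gives $R-1=O(t^2)$. Hence $M\to B(2\omega,\cdot)$. By $M\ev=\ev$ and \eqref{eq:h}, every limit point of $\ev$ or of $h/t$ is a probability measure fixed by $B(2\omega,\cdot)$. By Lemma \ref{lem:PF} it equals $\omega$. Now \eqref{eq:two} and \eqref{eq:tau} give $t\sim\tau$, and \eqref{eq:one} gives $R-1\sim t^2$.
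\end{proof}

\section{Generating function: quenched estimates}\label{sec:que}

In this section $d>1$, and $q>0$ is the probability that $T$ is infinite.

\subsection{Existence of the quenched rate}

\begin{proposition}\label{prop:rate}
There is a constant $R_q\in[R,4]$ such that $u_n^{-1/n}\to R_q$ almost surely on survival.
\end{proposition}

\begin{proof}
By \eqref{eq:F}, the property that $F$ has radius of convergence at least a given number passes from $T$ to $T_1$ and $T_2$. It holds for finite trees. Such a property has probability $0$ or $1$ given survival \cite[Proposition 5.6]{LP}. So the radius is almost surely a constant $R_q$ on survival. Lemmas \ref{lem:add} and \ref{lem:R} give $R\le R_q\le4$. It remains to bound $u_n$ from below for all large $n$.

Fix $r>R_q$ and a large integer $L$. Call a tree \emph{good} if $u_N\ge r^{-N}$ for some $N\in[L,L']$, where $L'$ is chosen so that this has probability at least $q/2$. Let $Z_k$ be the size of generation $k$. On survival, $Z_k/d^k$ almost surely has a positive finite limit. By Chebyshev's inequality and the conditional Borel--Cantelli lemma, for all large $k$ at least $qZ_k/4$ of the trees $T_v$ with $|v|=k$ are good.

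For large $n$, let $k$ be minimal with $qLZ_k/4\ge n$. Since $Z_k\le2Z_{k-1}$, we have $Z_0+\dots+Z_k\le cn/L$, with $c$ depending only on $q$ and $d$. We may assume $L>c$. The avalanche contains all generations before $k$ and has exactly $n_v$ vertices in each $T_v$, $|v|=k$, with probability
\[
\prod_{|v|<k}g_v\prod_{|v|=k}u_{n_v}(T_v).
\]
Start with all $n_v=0$. Raise $n_v$ to the corresponding $N$ in one good tree after another, and stop just before the total size would exceed $n$. The final size $n'$ lies in $(n-L',n]$, and $u_{n'}\ge3^{-cn/L}r^{-n}$. Lemma \ref{lem:add} gives $u_n\ge(4n)^{-L'}u_{n'}$. So $\liminf u_n^{1/n}\ge3^{-c/L}/r$. Let $L\to\infty$ and $r\downarrow R_q$.
\end{proof}

\subsection{A transfer operator for the quenched rate}

Let $T^*$ be empty with probability $p_1/d$, and a copy of $T$ with probability $2p_2/d$. Write $g^*=g(T^*)$ and $F^*(z)=F(T^*,z)$. For $z\ge1$ and $\theta\in[0,1]$, define an operator on continuous functions on $I$ by
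\begin{equation}\label{eq:K}
K_{z,\theta}\phi(a)=d\;\E\Big[\big(zF^*(z)f(a,g^*)\big)^\theta\,\phi(f(a,g^*))\Big].
\end{equation}
Let $\rho(z,\theta)$ be its spectral radius, with $\rho(z,\theta)=\infty$ if $\E F(z)^\theta=\infty$.

For $v\in T$, let $o=v_0,\dots,v_k=v$ be the path to $v$. Let $S_i$ be the subtree of the sibling of $v_i$, which is empty if there is no sibling. Put
\[
a_v=\prod_{i=1}^k z\,g_{v_{i-1}}F(S_i,z).
\]

\begin{lemma}\label{lem:dist}
For $k\ge1$,
\[
\tfrac12\rho(z,\theta)^k\le\E\sum_{|v|=k}a_v^\theta\le2\rho(z,\theta)^k .
\]
The same holds if $F(\cdot,z)$ is replaced, in both definitions, by any function of the tree with values in $[1,\infty)$.
\end{lemma}

\begin{proof}
We may assume $\E F(z)^\theta<\infty$, since otherwise all terms are infinite. Write $K=K_{z,\theta}$. Decomposing at the root, induction on $k$ gives $\E[\phi(g)\sum_{|v|=k}a_v^\theta]=\E[K^k\phi(g)]$. With independent copies of $T^*$,
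\[
K^k1(x_0)=d^k\,\E\prod_{i=1}^k(zF_i^*(z)x_i)^\theta,\qquad x_i=f(x_{i-1},g_i^*).
\]
Changing $x_0$ within $I$ changes $x_i\ge1/3$ by at most $4^{-i}/6$. Hence $\max K^k1\le e^{1/6}\min K^k1$. Since $K$ is positive, $\min K^k1\le\rho(z,\theta)^k\le\max K^k1$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $z\ge1$. Then $z<R_q$ if and only if $\rho(z,\theta)<1$ for some $\theta\in(0,1]$.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $\rho(z,\theta)<r<1$. The continuous function $\phi=\sum_{k\ge0}r^{-k}K_{z,\theta}^k1$ satisfies $\phi\ge1$ and $K_{z,\theta}\phi\le r\phi$. For $z<z'<2z$, let $F^{(k)}$ be the generating function in which vertices of generations before $k$ have weight $z'$ and all others have weight $z$. Then $F^{(k)}\uparrow F(z')$. The differences $D^{(k)}=F^{(k)}-F(z)$ satisfy $D^{(0)}=0$ and
\[
D^{(k+1)}=(z'-z)gF_1F_2+z'g\big(D_1^{(k)}F_2+F_1D_2^{(k)}+D_1^{(k)}D_2^{(k)}\big),
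\]
where $F_i=F(T_i,z)$ and $D_i^{(k)}=D^{(k)}(T_i)$. By subadditivity of $x\mapsto x^\theta$, the numbers $y_k=\E[(D^{(k)})^\theta\phi(g)]$ satisfy
\[
y_{k+1}\le c(z'-z)^\theta+(z'/z)^\theta r\,y_k+c\,y_k^2,
\]
with $c$ independent of $k$ and $z'$. As $y_0=0$, they are bounded when $z'$ is close to $z$. Then $F(z')<\infty$ almost surely, so $R_q\ge z'>z$.

\emph{Necessity.} Let $z<R_q$, and choose $t>1$ with $tz<R_q$. For each vertex $v$,
\[
\sum_{C\ni v}P(C)z^{|C|}=a_v\big(F(T_v,z)-1+g_v\big)\ge a_v/3 .
\]
Since $|v|<|C|$ for $v\in C$, it follows that almost surely
\begin{equation}\label{eq:finite}
\sum_vt^{|v|}a_v\le3\sum_n nu_n(tz)^n<\infty .
\end{equation}
Suppose that $\rho(z,\theta)\ge1$ for all $\theta\in(0,1]$. We contradict \eqref{eq:finite} by reducing to independent weights.

For a nonempty tree, let $F^{[m]}\ge1$ be the infimum of $F(\cdot,z)$ over the trees that agree with it up to generation $m$. Put $F^{[m]}(\varnothing)=1$. This function takes finitely many values, all finite. As $F(\cdot,z)$ is a sum of nonnegative continuous functions, $F^{[m]}\uparrow F(\cdot,z)$. Define $a_v^{[m]}$ and $\rho^{[m]}(\theta)$ using $F^{[m]}$. The bounds of Lemma \ref{lem:dist} are uniform in $m$ and $\theta$. They show that $\rho^{[m]}$ is continuous and, by monotone convergence, that $\rho^{[m]}(\theta)\uparrow\rho(z,\theta)$. Also $\rho^{[m]}(0)=d>1$. By compactness of $[0,1]$, we can fix $m$ such that
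\[
\min_{0\le\theta\le1}t^\theta\rho^{[m]}(\theta)>1 .
\]

For $|v|=\ell$, let $b_v$ be the infimum of $t^\ell a_v$ over the trees that agree with $T$ up to generation $\ell$. Among these trees, $\prod_ig_{v_{i-1}}$ varies by a factor at most $e^{1/2}$, by \eqref{eq:lip}. Moreover $F^{[m]}(S_i)$ does not vary for $i\le\ell-m$. Therefore
\[
b_v\ge e^{-1/2}(\max F^{[m]})^{-m}\,t^\ell a_v^{[m]}.
\]
By Lemma \ref{lem:dist}, we can fix $\ell$ such that the convex function $\psi(\theta)=\log\E\sum_{|v|=\ell}b_v^\theta$ is positive on $[0,1]$. Repeat the construction in each $T_v$ with $|v|$ a multiple of $\ell$. This gives independent, identically distributed families of block weights, with finitely many values. Their product along the path to $v$ is at most $t^{|v|}a_v$.

Put $x=\min(0,\psi'(1))$ and $J=\inf_{\theta\ge0}(\psi(\theta)-\theta x)$. By convexity, $J+x=\min_{[0,1]}\psi>0$. Consider the vertices of generation $j\ell$ whose $j$ block weights have product at least $e^{jx}$. By Cram\'er's theorem, their expected number is $\bar m=e^{j(J+o(1))}$. Fix $j$ with $\bar m>e^{-jx}\ge1$. Iterating this selection defines a supercritical Galton--Watson process with bounded offspring. With positive probability its $i$-th generation has size of order $\bar m^i$, and each member contributes at least $e^{ijx}$ to the sum in \eqref{eq:finite}. That sum is then infinite, a contradiction.
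\end{proof}

\begin{lemma}\label{lem:strong}
We have $\rho(R,1/2)^2\le d-(p_0p_2)^3/2500$.
\end{lemma}

\begin{proof}
The function $\phi(a)=\la\ev,\delta_a\ra$ is increasing on $I$, with values in $[1,4/3]$. It satisfies $K_{R,1}\phi(a)=\la\ev,M\delta_a\ra=\phi(a)$. Fix $a\in I$ and put
\[
Y=RF^*(R)f(a,g^*)\,\phi(f(a,g^*))/\phi(a)\ge1/4 .
\]
Then $\E Y=1/d$, so
\[
\big(K_{R,1/2}\sqrt\phi\,\big)(a)^2/\phi(a)=(d\,\E\sqrt Y)^2=d-d^2\operatorname{Var}\sqrt Y .
\]
The tree $T^*$ is a single vertex with probability $2p_0p_2/d$, and then $g^*=1/3$. It is a vertex with two leaves with probability $2p_0^2p_2^2/d$, and then $g^*=3/7$. Now $f(a,3/7)\ge\frac{49}{47}f(a,1/3)$, and $F(R)$ is increasing in the tree. So $Y$ is at least $49/47$ times larger in the second case than in the first. Hence
\[
d^2\operatorname{Var}\sqrt Y\ge4(p_0p_2)^3\cdot\tfrac14\big(\sqrt{49/47}-1\big)^2\ge(p_0p_2)^3/2500 .
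\]
This is uniform in $a$, and the claim follows because $K_{R,1/2}$ is positive.
\end{proof}

\subsection{The quenched prefactor}

Put $U_n=R^nu_n$ and $X_n=n^{3/2}U_n$, so that $\sum_nU_n=F(R)$ and $\E X_n\to c_*$. On the empty tree we set $U_n=\mathbf 1_{\{n=0\}}$. In this subsection $\|\cdot\|$ is the norm of $L^2(\pee)$.

\begin{proposition}\label{prop:L2}
Suppose that
\begin{equation}\label{eq:L2}
r:=\tfrac14R^2\,G'\big(\E[F(R)^2]\big)<1 .
\end{equation}
Then $X_n$ converges in $L^2$ to a limit $X$, and $X>0$ almost surely on survival.
\end{proposition}

\begin{proof}
For a sequence $\xi=(\xi_j)$ of functions of the tree, set to $0$ on the empty tree, let
\[
\Gamma\xi=Rg\sum_{j\ge0}\big(U_j(T_2)\xi_j(T_1)+U_j(T_1)\xi_j(T_2)\big).
\]
Take the coefficient of $z^n$ in \eqref{eq:F}, and let $j$ be the smaller of the two sizes in $T_1$ and $T_2$. For $n\ge2$ we get
\begin{equation}\label{eq:X}
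X_n=\Gamma\xi^n,\qquad \xi^n_j=c_{n,j}X_{n-1-j}.
\end{equation}
Here $c_{n,j}$ equals $(n/(n-1-j))^{3/2}$ for $j<(n-1)/2$ and half of this for $j=(n-1)/2$, while $\xi^n_j=0$ for larger $j$. Thus $c_{n,j}\le8$, and $c_{n,j}\to1$ for fixed $j$.

We first show that $\E[X_n\Phi]$ converges for every continuous function $\Phi$ of the tree. Since $\E X_n$ is bounded, it suffices to take $\Phi=\phi(g)\mathbf 1_H$, where $\phi$ is continuous and $H$ prescribes the tree up to generation $k$. For $k=0$ this is Proposition \ref{prop:sing}. For $k\ge1$, insert \eqref{eq:X} and integrate over the subtree that carries $U_j$. We get at most two sums of the form $\sum_jc_{n,j}\E[X_{n-1-j}\phi_j(g)\mathbf 1_{H'}]$. Here $H'$ prescribes the tree up to generation $k-1$, the $\phi_j$ are continuous, and $\sum_j\max|\phi_j|<\infty$. Induction and dominated convergence give the claim. In particular, $\E[U_iX_n]$ converges for every $i$.

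Let $\Gamma_J$ be the part of $\Gamma$ with $j\le J$, and put $\eps_J=R\|\sum_{j>J}U_j\|$, which tends to $0$. Using $g\le1/2$, independence of the subtrees and Minkowski's inequality, we find
\begin{align}
\|\Gamma\xi-\Gamma_J\xi\|&\le\eps_J\sup_j\|\xi_j\|,\label{eq:tail}\\
\|\Gamma_J\xi\|^2&\le r\max_{j\le J}\|\xi_j\|^2+\tfrac12p_2R^2\sum_{i,j\le J}\E[U_i\xi_j]\,\E[U_j\xi_i].\label{eq:head}
\end{align}
For $\xi=\xi^n$ the double sum is bounded in $n$. Hence, for a constant $C_J$,
\[
\|X_n\|\le\big(\sqrt r\max_{j\le J}c_{n,j}+8\eps_J\big)\max_{k<n}\|X_k\|+C_J .
\]
For a suitable $J$, the bracket has a limit less than $1$ as $n\to\infty$. So $\sup_n\|X_n\|<\infty$.

Now take $\xi=\xi^n-\xi^{n'}$ and let $n,n'\to\infty$. The double sum in \eqref{eq:head} tends to $0$. Therefore $D=\limsup_{n,n'}\|X_n-X_{n'}\|$ satisfies $D\le\sqrt r\,D+16\eps_J\sup_n\|X_n\|$ for every $J$. So $D=0$, and $X_n$ converges to some $X\ge0$ with $\E X=c_*$.

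By \eqref{eq:X} and \eqref{eq:tail}, $X=Rg\,(F(T_2,R)X(T_1)+F(T_1,R)X(T_2))$. Hence $\pee(X=0)$ is a fixed point of $G$ smaller than $1$, and so it equals $1-q$. Since $X=0$ on finite trees, $X>0$ almost surely on survival.
\end{proof}

\section{Covariance and avalanche sizes}\label{sec:main}

\subsection{Covariance}

\begin{theorem}\label{thm:cov}
On every subtree $T$ of the Bethe lattice, the heights of two vertices at distance $n\ge1$ have covariance at most $4^{1-n}$ in absolute value.
\end{theorem}

The rate is attained on the Bethe lattice \cite{DM}.

\begin{proof}
Take one of the vertices as origin. Let $o=v_0,\dots,v_n$ be the path to the other, and let $\zeta_i$ be the indicator that $v_i$ is weak. By the rule of Section \ref{sec:model}, $(\eta_o,\zeta_1,\dots,\zeta_n,\eta_{v_n})$ is a Markov chain. For $1\le i<n$ write $g_{v_i}=f(a,b)$ with $a=g_{v_{i+1}}$. With $k$ weak children, one height makes $v_i$ weak and $2-k$ heights make it strong. Hence
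\begin{align*}
\mu_T(\zeta_{i+1}=1\mid\zeta_i=1)-\mu_T(\zeta_{i+1}=1\mid\zeta_i=0)
&=a-\frac{a(1-b)}{2-a-b}\\
&=\frac{a(1-a)}{2-a-b}\in[0,\tfrac14].
\end{align*}
The covariance is the product of these $n-1$ numbers, of $\operatorname{Cov}(\eta_o,\zeta_1)$, and of the difference of the two conditional means of $\eta_{v_n}$ given $\zeta_n$. The last two factors are at most $1/2$ and $2$ in absolute value.
\end{proof}

\subsection{Avalanche sizes}

Let $A_n$ be the number of clusters of size $n$ in $T$. The growth rate is $\kappa=\limsup_n\frac1n\log A_n$. It is at most $\log4$, its value on the Bethe lattice.

\begin{theorem}[Fixed trees]\label{thm:fixed}
On a subtree $T$ of the Bethe lattice, $\mu_T(|\Av|=n)$ decays exponentially if and only if $\kappa<\log4$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:perc} and Lemma \ref{lem:add} give $u_n\ge A_n4^{-n}/12$, so the condition is necessary.

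Let $P_\alpha(C)=\alpha^{|C|-1}(1-\alpha)^{|\partial C|}$ be the law of the component of $o$ when $o$ is open and the other vertices are open with probability $\alpha$. By domination, $u_n\le P_{1/2}(|C|\ge n)$. Under $P_{1/2}$ the component is finite, so it suffices to show that $P_{1/2}(|C|=n)$ decays exponentially.

Choose $\eps\in(0,1)$ with $e^\kappa2^\eps<4$. The clusters of size $n$ with $|\partial C|\ge(1-\eps)n$ contribute at most $2A_n4^{-n}2^{\eps n}$. For the others, and for $\alpha\in(1/2,1)$,
\[
P_{1/2}(C)\le2\big(2\alpha(2-2\alpha)^{1-\eps}\big)^{-n}P_\alpha(C).
\]
The bracket exceeds $1$ when $\alpha$ is slightly larger than $1/2$, and $\sum_CP_\alpha(C)\le1$.
\end{proof}

\begin{theorem}[Annealed asymptotics]\label{thm:ann}
For every offspring law $(p_0,p_1,p_2)$ with $0<p_2<1$, there are $R>1$ and $c_*>0$ such that
\[
\E\,\mu_T(|\Av|=n)\sim c_*\,n^{-3/2}R^{-n},\qquad n\to\infty .
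\]
As $p_2\to1$, we have $\log R\sim(\frac65p_0+\frac34p_1)^2$. In particular, $\log R\sim\frac{36}{25}(1-p)^2$ for the binary tree and $\log R\sim\frac94(1-p)^2$ for the binomial tree.
\end{theorem}

\begin{proof}
Take total masses in Proposition \ref{prop:sing}, and apply Lemma \ref{lem:R} and Proposition \ref{prop:near}.
\end{proof}

\begin{theorem}[Quenched asymptotics]\label{thm:que}
Assume in addition that $d>1$, and let $\rho(z,\theta)$ be the spectral radius of the operator \eqref{eq:K}.
\begin{enumerate}
\item Almost surely on survival, $\mu_T(|\Av|=n)^{-1/n}$ converges to
\[
R_q=\sup\{z\ge1:\ \rho(z,\theta)<1\text{ for some }\theta\in(0,1]\}\in[R,4].
\]
\item $R_q=R$ if and only if $\rho(R,\theta)\ge1$ for all $\theta\in(0,1]$.
\item If $d<1+(p_0p_2)^3/2500$, then $R_q>R$. This applies to the binary and the binomial tree for all $p>1/2$ close enough to $1/2$.
\item Suppose that $p_2$ is close enough to $1$, or that $T$ is the binary tree with $3/4\le p<1$. Then $R_q=R$, and
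\[
\frac{\mu_T(|\Av|=n)}{c_*\,n^{-3/2}R^{-n}}\longrightarrow W\quad\text{in }L^2(\pee),
\]
where $\E W=1$ and $W>0$ almost surely on survival.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements 1 and 2 follow from Propositions \ref{prop:rate} and \ref{prop:crit}. Statement 3 follows from statement 2 and Lemma \ref{lem:strong}. Under the assumptions of statement 4, condition \eqref{eq:L2} holds by Proposition \ref{prop:app} below. So Proposition \ref{prop:L2} applies, with $W=X/c_*$. The convergence is almost sure along a subsequence, and together with statement 1 this gives $R_q=R$.
\end{proof}

\begin{remark}
The rootless random tree of \cite{RRS} is obtained by joining the roots of two independent copies $T,T'$. By Proposition \ref{prop:perc}, an avalanche started at the root of $T$ then has size $n\geq1$ with probability within a factor $2$ of $\sum_{i=1}^nu_i(T)u_{n-i}(T')$. So the annealed probability is of order $n^{-3/2}R^{-n}$, and the quenched rate is again $\log R_q$ when the tree is infinite.
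\end{remark}

\begin{remark}
For the binary tree, the supremum of the values of $p$ with $R_q>R$ lies in $(1/2,3/4]$. We have not proved that these values form an interval. Nor have we determined the subexponential correction to the quenched decay when \eqref{eq:L2} fails.
\end{remark}

\section{Appendix: the second moment condition}

\begin{proposition}\label{prop:app}
Condition \eqref{eq:L2} holds if $p_2$ is close enough to $1$. For the binary tree it holds for all $p\in[3/4,1)$.
\end{proposition}

\begin{proof}
Put $F^{(0)}=1$ and $F^{(k+1)}=1+g\,(RF^{(k)}(T_1)F^{(k)}(T_2)-1)$, with the value $1$ on the empty tree. Then $F^{(k)}\uparrow F(R)$. Let $s_k$ and $w_k$ be the first and second moments of $F^{(k)}$. From $g\le1/2$ and $g\ge1/3$, respectively,
\begin{align*}
w_{k+1}&\le2s_{k+1}-1+\tfrac14\big(R^2G(w_k)-2RG(s_k)+1\big),\\
s-s_{k+1}&\ge\tfrac13R\,(G(s)-G(s_k)).
\end{align*}
Together these give $w_{k+1}\le\Psi(w_k)$, where
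\[
\Psi(w)=2s-\tfrac34-\tfrac12RG(s)+\tfrac14R^2G(w).
\]
It suffices to find $w\ge1$ with $\Psi(w)\le w$ and $\Psi'(w)<1$. Indeed, then $\E[F(R)^2]\le w$, and the constant in \eqref{eq:L2} is at most $\Psi'(w)$.

As $p_2\to1$, Proposition \ref{prop:near} shows that the polynomial $\Psi(w)$ tends to $(3+w^2)/4$. So $w=3/2$ works for $p_2$ close to $1$.

For the binary tree, $\Psi(w)=b+aw^2$ with $a=pR^2/4$. With $y=pRs$,
\begin{equation}\label{eq:disc}
4ab=R\Big(2y-\frac{y^2}2\Big)-R^2\Big(p-\frac{p^2}4\Big)+\frac{p(1-p)}4R^2(R-1)^2 .
\end{equation}
Let $p\ge3/4$. By Jensen's inequality, $\gamma=\E g$ satisfies $\gamma\ge\frac1{12}+\frac34(3-2\gamma)^{-1}$. The difference of the two sides is increasing on $I$ and negative at $0.43$. So $\gamma\ge0.43$, and the mean of $g$ given that $o$ has two children is at least $1/2.14$.

For $z\ge1$, the quantities $g$, $F(z)$ and $F'(z)$ are increasing functions of the independent branching variables. Harris' inequality, applied to \eqref{eq:F} and to its derivative, gives
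\[
s-1\ge0.35\,(Rs^2-1),\qquad \E F'(z)\ge\frac{2pz}{2.14}\,\E F(z)\,\E F'(z)\quad(1\le z<R).
\]
The first inequality is quadratic in $s$, and its discriminant gives $R\le1/0.91<1.1$. The second gives $y\le1.07$. So \eqref{eq:disc} yields
\[
4ab\le1.568R-0.609R^2+0.001\le0.99,
\]
because the middle expression is increasing for $R\in[1,1.1]$. Hence $\Psi(w)<w$ at $w=1/(2a)>1$, where $\Psi'(w)=1$. A slightly smaller $w$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
E. Archer and T. Lions, Quenched scaling limit of critical percolation clusters on Galton--Watson trees, arXiv:2501.12088 (2025).

\bibitem{DS}
B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses, and traveling waves, \textit{J. Stat. Phys.} {\bf 51} (1988), 817--840.

\bibitem{DM}
D. Dhar and S.N. Majumdar, Abelian sandpile model on the Bethe lattice, \textit{J. Phys. A} {\bf 23} (1990), 4333--4350.

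\bibitem{DGM}
M. Drmota, B. Gittenberger and J.F. Morgenbesser, Infinite systems of functional equations and Gaussian limiting distributions, \textit{DMTCS Proc.} {\bf AQ} (2012), 453--478.

\bibitem{FS}
P. Flajolet and R. Sedgewick, \textit{Analytic Combinatorics}, Cambridge University Press (2009).

\bibitem{JRS}
A.A. J\'arai, W.M. Ruszel and E. Saada, Mean-field avalanche size exponent for sandpiles on Galton--Watson trees, \textit{Probab. Theory Related Fields} {\bf 177} (2020), 369--396. Lemma numbers refer to arXiv:1807.01809.

\bibitem{LPe}
R. Lyons and R. Pemantle, Random walk in a random environment and first-passage percolation on trees, \textit{Ann. Probab.} {\bf 20} (1992), 125--136.

\bibitem{LP}
R. Lyons and Y. Peres, \textit{Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem{Mi}
M. Michelen, Critical percolation and the incipient infinite cluster on Galton--Watson trees, arXiv:1806.00888 (2018).

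\bibitem{RRS}
F. Redig, W.M. Ruszel and E. Saada, The abelian sandpile model on a random binary tree, \textit{J. Stat. Phys.} {\bf 147} (2012), 653--677; arXiv:1202.5131.

\bibitem{RRS2}
F. Redig, W.M. Ruszel and E. Saada, Non-criticality criteria for Abelian sandpile models with sources and sinks, \textit{J. Math. Phys.} {\bf 59} (2018); arXiv:1712.06529.

\end{thebibliography}
\end{document}
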